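\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Smallest conductors in weights 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over $\Q$. We prove that $H^2(X)$ has conductor at least 7 if $X$ carries a non-zero holomorphic 2-form, and that $H^3(X)$ has conductor at least 5 if it is non-zero. Both bounds are attained, and we determine the $L$-function in the cases of equality. No automorphy, Riemann hypothesis or bound for the Betti numbers is assumed.
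\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Notation}
For a field $K$, $\Gamma_K$ is its absolute Galois group. If $K$ is local, $\Gamma_K^y$ are the ramification subgroups in the upper numbering of \cite{Se1}. We put $\Gamma^y=\Gamma^y_{\Q_2}$ and view these groups inside $\Gamma_\Q$. The 2-adic cyclotomic character is $\chi$. The word ``weight'', applied to a 2-adic representation, means Hodge--Tate weight, and $\chi$ has weight 1. The \emph{constituents} of a representation are its Jordan--H\"older factors over $\bar\Q_2$. If $x$ is a vector or a matrix, $x^{(2)}$ is obtained by squaring its entries.

\subsection{Conductors}
Let $X$ be a smooth projective variety over $\Q$, of any dimension, with Betti numbers $b_i$ and Hodge numbers $h^{p,q}$. Let $V_i$ be the dual of $H^i_{et}(X_{\bar\Q},\Q_2)$. This representation is potentially semi-stable at 2, and its weights are $0,\dots,i$ with multiplicities $h^{0,i},\dots,h^{i,0}$. By the hard Lefschetz theorem there is a perfect $(-1)^i$-symmetric pairing $V_i\times V_i\to\Q_2(i)$.

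Denote by $N_i(X)=\prod\ell^{a_\ell}$ the conductor of $V_i$. Here $a_\ell$ is the conductor exponent of the Weil--Deligne representation at $\ell$; for $\ell=2$ this representation is given by Fontaine's functor $D_{pst}$. Thus $a_2=0$ means that $V_i$ is crystalline. Cohomology with coefficients in $\Q_p$, $p\ne2$, is expected to give the same number. We neither use nor prove this.

\subsection{Main results}
Consider the newforms
$$f_7=\eta(z)^3\eta(7z)^3\in S_3(\Gamma_1(7)),\qquad
f_5=\eta(z)^4\eta(5z)^4\in S_4(\Gamma_0(5)).$$

\begin{Thm}\label{T1}
If $h^{2,0}\ne0$ then $N_2(X)\geqslant7$. If equality holds then $h^{2,0}=1$, and the constituents of $V_2$ are the representation attached to $f_7$ and $b_2-2$ copies of $\chi$.
\end{Thm}

\begin{Thm}\label{T2}
If $b_3\ne0$ then $N_3(X)\geqslant5$. If equality holds then $b_3=2$, and $V_3$ is the representation attached to $f_5$.
\end{Thm}

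The first bound is attained by the elliptic modular K3 surface for $\Gamma_1(7)$, cf. \cite{Sch}. The second is attained by the desingularised fibre square of the elliptic modular surface for $\Gamma_1(5)$, cf. \cite{Sc}. On the way we prove the following statement.

\begin{Thm}\label{T3}
If $X$ has good reduction at all odd primes and semi-stable reduction at $2$, then $h^{p,q}=0$ whenever $p\ne q$ and $p+q\leqslant3$.
\end{Thm}

The problem of bounding conductors of varieties from below was studied by Mestre \cite{Me}. His bounds assume the analytic continuation and functional equation of the $L$-function. The same method has led to classifications of automorphic representations of small weight and conductor \cite{CL,La}. These apply to varieties only under automorphy conjectures.

The unconditional results known to us for arbitrary Betti numbers are as follows. Fontaine \cite{Fo1} and Abrashkin \cite{Ab1} excluded conductor 1 in Theorems \ref{T1} and \ref{T2}. Abrashkin also proved that $h^{2,0}=0$ for varieties with everywhere good reduction over $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ and $\Q(\sqrt5)$. In essence this covers the conductors 3 and 5 and one of the three cases of conductor 4 in Theorem \ref{T1}. In \cite{Ab2} he proved that $h^{2,0}=0$ when the only bad reduction is semi-stable reduction at 3. The vanishing of $h^{1,0}$ in Theorem \ref{T3} is due to Brumer--Kramer \cite{BK1} and Schoof \cite{Sf}. The other assertions of Theorem \ref{T3}, the remaining cases of conductor 4 in Theorem \ref{T1}, the conductors 2, 3, 4 in Theorem \ref{T2}, and both statements on equality appear to be new.

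\subsection{Outline of the method}
As in \cite{Fo1,Ab1}, we compare local ramification estimates with Odlyzko's bound, which limits the degree of a field of root discriminant below $22.38$. Fontaine--Laffaille theory at $p=5$ leaves no room for a second ramified prime in weight 3. We therefore work with $p=2$ throughout.

Section \ref{S1} contains the local estimates. We follow Caruso--Liu \cite{CaL} and \v{C}oupek \cite{Co} in using Kisin and Wach modules, but we need smaller numbers. For crystalline representations of $\Gamma_{\Q_2}$ with weights in $[0,2]$ or $[0,3]$, the bound in \cite{Co} for the last break modulo 2 is 3; we obtain 2 and $5/2$. The proof follows a solution of the Frobenius equation along a disc, in the spirit of \cite{De,AS}. It also shows that an element sitting exactly at the bound moves each vector by a vector fixed by wild inertia. A border case of the same kind is treated for group schemes of period 2 in \cite[Subsection 1.1]{Ab3}.

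Section \ref{S2} finds the number fields, unramified outside 2, which these estimates allow. In Section \ref{S3} we apply the estimates to the image of the group ring in $\End\,V_i$, a device familiar from the Faltings--Serre method. Its rank is at most 17, and this leaves only constituents of dimension at most 2. In Section \ref{S4} the conductor is an odd prime. There we use McLaughlin's list of groups generated by transvections, as was done for abelian varieties in \cite{BK2}, and then choose a lattice whose reduction is unramified at that prime. Serre's modularity conjecture, proved in \cite{KW}, is used only after the dimension has been reduced to 2.

\section{Ramification estimates modulo 2}\label{S1}

Let $K$ be a finite extension of $\Q_2$ with ramification index $e$ and residue field $k$. Let $R$ be Fontaine's perfect valuation ring of characteristic 2, let $\varepsilon\in R$ be a compatible system of primitive $2^n$-th roots of unity, and put $\Ainf=W(R)$.

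\subsection{Two towers}\label{S1.1}
We use the following strictly APF extensions $K_\infty/K$, cf. \cite{Wi}. In both cases the field of norms is $k((u))$ with $u\in R$. We normalise the valuation $v$ of $R$ by $v(u)=1$ and write $\psi=\psi_{K_\infty/K}$.

$\bullet$ \emph{The cyclotomic tower.} Here $K=\Q_2$, $K_\infty=\Q_2(\mu_{2^\infty})$ and $u=\varepsilon-1$. One has $\psi(2)=3$ and $\psi(5/2)=5$. If $y>2$ then $\chi(\Gamma^y)\subset1+8\Z_2$.

$\bullet$ \emph{The Kummer tower.} Here $K_\infty=\bigcup K(\pi_n)$, where $\pi_0$ is a uniformiser, $\pi_{n+1}^2=\pi_n$ and $u=(\pi_n)$. The $n$-th quadratic step has break $2^ne$. Hence $\psi(y)=2y-2e$ on $[2e,3e]$ and $\psi(y)=4y-8e$ on $[3e,4e]$. Define $c(g)\in\Z_2$ by $g(u)=\varepsilon^{c(g)}u$. Then $c(\Gamma_K^y)\subset2\Z_2$ for $y>2e$, and $c(\Gamma_K^y)\subset4\Z_2$ for $y>3e$. Note that $v(\varepsilon-1)=2e$.

\subsection{The Frobenius equation}\label{S1.2}
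Let $P\in M_d(k[[u]])$ and $h\geqslant1$ be such that $Q=u^hP^{-1}$ has entries in $k[[u]]$. Put
$$\mathcal T=\{x\in R^d\mid x^{(2)}=xP\}.$$
The valuation of a vector or matrix is the minimum of the valuations of its entries. From $x=x^{(2)}P^{-1}$ we get
\begin{equation}\label{Eval}
x\in\mathcal T,\ v(x)>h\ \Longrightarrow\ x=0.
\end{equation}
Let $P'=dP/du$, and let $m$ be an integer with $1\leqslant m\leqslant h$ and
\begin{equation}\label{Em}
uP'Q\equiv0\bmod u^m.
\end{equation}
The value $m=1$ is always allowed.

\begin{Prop}\label{Pdisc}
If $g\in\Gamma_K^y$ and $\psi(y)\geqslant2h-m$, then for all $x\in\mathcal T$,
$$v(g(x)-x)\geqslant\psi(y)+m-h.$$
\end{Prop}

\begin{proof}
The coordinates of $x$ lie in a finite Galois extension $\mathcal L$ of $k((u))$, which is the field of norms of a finite extension $L$ of $K_\infty$. After an unramified extension of $K$ we may assume that $\mathcal L=k((\varpi))$ is totally ramified, say of degree $n$. By \cite[\S3.3]{Wi}, $\psi_{L/K}=\psi_{\mathcal L/k((u))}\circ\psi$. Put $\rho_0=(1+\psi_{L/K}(y))/n$. We claim that
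\begin{equation}\label{Emove}
v(g\varpi-\varpi)\geqslant\rho_0.
\end{equation}
Indeed, $L$ is the union of finite extensions $L_j$ of $K$, eventually quadratic over one another, and $\varpi$ is a norm compatible system of uniformisers $\varpi_j\in L_j$. By \cite[\S4.2]{Wi}, the components of $\varpi\in R$ are congruent to the $\varpi_j$ modulo an element of fixed positive 2-adic valuation. For any finite extension, Galois or not, one has
$v_{L_j}(g\varpi_j-\varpi_j)\geqslant1+\psi_{L_j/K}(y)$, cf. \cite[Appendice]{De}. Letting $j\to\infty$ gives \eqref{Emove}.

Write $u=f(\varpi)$ and $x=x(\varpi)$ as power series over $k$. For a variable $z$ put
$$\eta=f(\varpi+z)-u\in R[[z]],\qquad \delta=x(\varpi+z)-x\in R[[z]]^d.$$
For $\rho>0$ let $v_\rho(\sum a_jz^j)=\min_j(v(a_j)+j\rho)$. By Weierstrass preparation, $\eta$ is a unit times $\prod_s(z+\varpi-s\varpi)$, where $s$ runs over $\Gal(\mathcal L/k((u)))$. So by \cite[IV, \S3, Lemma 3]{Se1},
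$$v_\rho(\eta)=\sum_s\min(\rho,v(s\varpi-\varpi))
=1+\psi^{-1}_{\mathcal L/k((u))}(n\rho-1).$$
Thus $\theta(\rho)=v_\rho(\eta)-1+m-h$ is continuous and strictly increasing, and $\theta(\rho_0)=\psi(y)+m-h\geqslant h$.

Let $\rho\geqslant\rho_0$ and write $P(u+\eta)=(1+J)P$. We have
$P(u+\eta)\equiv P+\eta P'\bmod\eta^2$ and $v_\rho(\eta)>m$. Hence \eqref{Em} gives $v_\rho(J)\geqslant\theta(\rho)>0$. The equation for $x$ is an identity of power series in $\varpi$, so it remains true with $\varpi+z$ in place of $\varpi$. Subtracting the two equations we get
$$\delta(1+J)=\delta^{(2)}P^{-1}-xJ.$$
Therefore $v_\rho(\delta)\geqslant\min(2v_\rho(\delta)-h,\theta(\rho))$. In other words, either $v_\rho(\delta)\leqslant h$ or $v_\rho(\delta)\geqslant\theta(\rho)$.

On the interval $\rho>\rho_0$ these conditions define disjoint closed subsets. The second holds for large $\rho$, because $\delta$ has no constant term. So it holds on the whole interval and, by continuity, at $\rho_0$. It remains to substitute $z=g\varpi-\varpi$ and use \eqref{Emove}.
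\end{proof}

In the applications $\Gamma_K$ acts on $\mathcal T$ by $g*x=g(x)G_g^{-1}$, where $G_g\in\GL_d(R)$ and $v(G_g-1)>0$.

\begin{Cor}\label{Cdisc}
Suppose $g\in\Gamma_K^y$ and $v(G_g-1)>h$.

{\rm a)} If $\psi(y)>2h-m$ then $g$ acts trivially on $\mathcal T$.

{\rm b)} If $\psi(y)=2h-m$ then every $g*x-x$ is fixed by wild inertia.
\end{Cor}

\begin{proof}
Put $x_1=g*x-x\in\mathcal T$. In case a), $v(x_1)>h$ and we apply \eqref{Eval}. In case b), $v(x_1)\geqslant h$. An element $s$ of wild inertia satisfies $v(sa-a)>v(a)$ for all non-zero $a\in R$. So $v(s*x_1-x_1)>h$, and we apply \eqref{Eval} again.
\end{proof}

\subsection{Wach modules}
Let $T$ be a stable lattice in a crystalline representation of $\Gamma_{\Q_2}$ with weights in $[0,r]$, and let $\mu=[\varepsilon]-1\in\Ainf$. By \cite{Be}, the dual of $T$ has a Wach module. This is a free $\Z_2[[\mu]]$-module with a Frobenius $\varphi$, whose linearisation has cokernel killed by $(\varphi(\mu)/\mu)^r$, and with a commuting action of $\Gal(K_\infty/\Q_2)$, trivial modulo $\mu$. Let $P$ and $G_g$ be the matrices of $\varphi$ and $g$ on its reduction $\mathcal N$ modulo 2. Then $T/2T=\mathcal T$ for the cyclotomic tower, with $h=r$.

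\begin{Lem}\label{LWach}
If $\chi(g)\equiv1\bmod8$ then $v(G_g-1)\geqslant4$.
\end{Lem}

\begin{proof}
Write the matrix of $s$ in characteristic 0 as $1+\mu A_s$ modulo $\mu^2$. Then $A_{st}=A_s+\chi(s)A_t$. If $\chi(t)=-1$, the relation $st=ts$ gives $2A_s=(1-\chi(s))A_t$. Now let $\chi(s)\equiv1\bmod4$. Then $A_s$ is even, and $s(u)\equiv u\bmod u^4$. Hence $(s-1)\mathcal N\subset u^2\mathcal N$ and $(s-1)u^2\mathcal N\subset u^4\mathcal N$. On $\mathcal N$ we have $g-1=s^2-1=(s-1)^2$ for a suitable such $s$.
\end{proof}

\subsection{Kisin modules}
Let $T$ be a stable lattice in a semi-stable representation of $\Gamma_K$ with weights in $[0,r]$. Use the Kummer tower, and write $u$ also for its Teichm\"uller lift. Let $\M$ be the Kisin module of $T$ \cite{Ki1}. It is free over $W(k)[[u]]$, of height at most $r$, and $T=\Hom_\varphi(\M,\Ainf)$. We need two facts, both valid for $p=2$.

$\bullet$ The action of $\Gamma_K$ on $T$ comes from an action on $\hat\M=\Ainf\otimes_\varphi\M$. Let $\mathcal D\supset1\otimes\M$ be the rational Breuil module, with monodromy operator $N$, and let $t=\log[\varepsilon]$. For $x\in\mathcal D$ one has in $B^+_{cris}\otimes\mathcal D$, cf. \cite[\S3]{Li},
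\begin{equation}\label{ELiu}
g(x)=\sum_{j\geqslant0}\frac{(-c(g)t)^j}{j!}\otimes N^j(x).
\end{equation}

$\bullet$ In the crystalline case $(g-1)(1\otimes\M)\subset u^2\mu\hat\M$ for all $g$, cf. \cite[Theorem F.11]{EG}.

Let $P$ be the matrix of $\varphi$ on $\M/2\M$, and let $G_g^{(2)}$ be the matrix of $g$ on $\hat\M/2\hat\M$. Then $T/2T=\mathcal T$ with $h=er$. The matrix $G_g$ depends only on $c(g)$, and
\begin{equation}\label{Ecomm}
PG_g^{(2)}=G_g\,g(P).
\end{equation}

\begin{Lem}\label{LKisin}
Let $n\in\{1,2,4\}$ and $c(g)\in n\Z_2$. Then $v(G_g-1)\geqslant ne$. In the crystalline case $v(G_g-1)\geqslant ne+1$.
\end{Lem}

\begin{proof}
As $K(\pi_1)\not\subset K(\sqrt{-1})$, there is $s_0$ with $c(s_0)$ odd and $\chi(s_0)\equiv1\bmod4$. The map $j\mapsto c(s_0^j)$ extends to an isometry of $\Z_2$. So we may assume that $g=s^n$ for some $s\in\Gamma_K$.

Let $I$ be the ideal of all $a\in B^+_{cris}$ with $\varphi^j(a)\in\mathrm{Fil}^n$ for every $j\geqslant0$. By \cite[5.1.3]{Fo2}, $I\cap\Ainf=\mu^n\Ainf$. By \eqref{ELiu}, modulo $I$ the operator $s-\chi(s)^j$ maps $\sum_{i\geqslant j}t^i\mathcal D$ into $\sum_{i>j}t^i\mathcal D$. Hence for $x\in1\otimes\M$ the element
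$$(s-\chi(s)^{n-1})\cdots(s-\chi(s))(s-1)x$$
lies in $\mu^n\hat\M$. In the crystalline case it also lies in $u^2\hat\M$. Since every $\varphi^j(u)$ is a unit of $B_{dR}^+$, it then lies in $u^2\mu^n\hat\M$. Modulo 2 this element equals $(s-1)^nx=(g-1)x$. So $G_g^{(2)}-1$ has valuation at least $2ne$, respectively $2ne+2$.
\end{proof}

\subsection{The derivative of $P$}\label{S1.5}
Put $K_3=\Q_2(\zeta_3,\sqrt[3]2)$. Let $W$ be a representation of $\Gamma_{\Q_2}$ which is crystalline over $K_3$. Inertia acts on the $\Q_2(\zeta_3)$-space $D=D_{cris,K_3}(W^\vee)$ through $\mu_3$. Let $D=D_0\oplus D_1\oplus D_2$ be the decomposition into eigenspaces, $D_0$ being the invariants. The Frobenius preserves $D_0$ and interchanges $D_1$ and $D_2$.

\begin{definition}
$W$ is \emph{special} if its weights lie in $[0,3]$ and $\varphi^2$ acts on each of $D_1$, $D_2$ as a scalar of 2-adic valuation 3.
\end{definition}

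\begin{Lem}\label{Lm}
Let $T$ be a lattice in a crystalline representation of $\Gamma_K$ with weights in $[0,r]$, $r\geqslant2$.

{\rm a)} Congruence \eqref{Em} holds with $m=2$.

{\rm b)} If $K=K_3$, $\pi_0=\sqrt[3]2$, $r=3$ and $T$ is a $\Gamma_{\Q_2}$-stable lattice in a special representation, then \eqref{Em} holds with $m=3$.
\end{Lem}

\begin{proof}
Choose $s$ with $c(s)=1$, and put $\lambda=(\varepsilon-1)^{1/2}$, so that $v(\lambda)=e$. By Lemma \ref{LKisin}, $G_s=1+u\lambda A$ with $A\in M_d(R)$. Also $s(P)=P+u\lambda^2P'+u^2\lambda^4B$ with $B\in M_d(R)$. So \eqref{Ecomm} becomes
\begin{equation}\label{Eder}
uP'=u^2PA^{(2)}+u^2\lambda^2B+u\lambda^{-1}A\,s(P).
\end{equation}
We have $v(s(P)Q)\geqslant\min(h,2e+1)$. Multiplying \eqref{Eder} by $Q$ gives
$$v(uP'Q-u^2PA^{(2)}Q)\geqslant\min(h-e+1,e+2).$$
This proves a).

In case b) the last minimum is 5. Let $P_0$, $Q_0$, $A_0$ be the reductions of $P$, $Q$, $A$ modulo the maximal ideal of $R$. The coefficient of $u^2$ in $uP'Q$ is then $C=P_0A_0^{(2)}Q_0$, and we must show that $C=0$.

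By \eqref{Eder}, $A_0P_0=0$. Relation \eqref{Ecomm} can also be written as $\varepsilon^hQG_s=G_s^{(2)}s(Q)$. Modulo $\lambda^2$ this says that $u\lambda QA\equiv0$. As $e>1$, we get $Q_0A_0=0$.

The module $\M$ carries descent data: $\mu_3$ acts semilinearly, scaling $u$ faithfully and commuting with $\varphi$. The induced action on $(\M/u\M)[1/2]$ is, up to a Frobenius twist, the action on $D$, cf. \cite[\S4.6]{EG}. Take a basis of $\M$ consisting of eigenvectors. Split it into the invariant vectors and the others, and write all matrices in the corresponding $2\times2$ block form.

The matrices $P_0$ and $Q_0$ are block diagonal. Their second blocks are the reductions of $\Phi$ and $-8\Phi^{-1}$, where $\Phi$ is the matrix of $\varphi$ on the non-invariant part of $\M/u\M$. Let $\bar\Phi$ be the conjugate of $\Phi$ over $\Q_2$. By assumption $\Phi\bar\Phi/8$ and $\bar\Phi\Phi/8$ are invertible integral matrices. So the second blocks of $Q_0$ and $P_0^{(2)}$ have the same column space, and the second blocks of $P_0$ and $Q_0^{(2)}$ have the same row space. Since
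$$A_0^{(2)}P_0^{(2)}=Q_0^{(2)}A_0^{(2)}=0,$$
the second block column and the second block row of $C$ vanish.

Finally, $u\,d/du$ and $u^9$ are invariant under $\mu_3$. Hence an element of $\mu_3$ acts on $uP'Q$ by conjugation with its diagonal matrix of eigenvalues. The upper left block of $uP'Q$ is therefore a series in $u^3$, and $C=0$.
\end{proof}

\subsection{The estimates}
\begin{definition}
A $\Q_2$-representation of $\Gamma_{\Q_2}$ has \emph{bound $b$} if for every stable lattice $T$ the groups $\Gamma^y$, $y>b$, act trivially on $T/2T$. The bound is \emph{strong} if, in addition, wild inertia acts trivially on $(\gamma-1)(T/2T)$ for all $\gamma\in\Gamma^b$.
\end{definition}

\begin{Prop}\label{Pbounds}
The following types of representations have the indicated bounds.
\begin{center}
\begin{tabular}{clcl}
type & condition & weights in & bound\\ \hline
{\rm A} & crystalline & $[0,2]$ & $2$\\
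{\rm B} & crystalline & $[0,3]$ & $5/2$, strong\\
{\rm C} & semi-stable & $[0,3]$ & $13/4$, strong\\
{\rm D} & crystalline over $\Q_2(\sqrt{-1})$ & $[0,2]$ & $3$\\
{\rm E} & crystalline over $K_3$ & $[0,2]$ & $8/3$\\
{\rm F} & special & $[0,3]$ & $13/4$, strong
\end{tabular}
\end{center}
\end{Prop}

\begin{proof}
Apply Corollary \ref{Cdisc}, with the cyclotomic tower for A and B and the Kummer tower for the other types. In the table below, $y_0$ is defined by $\psi(y_0)=2h-m$. The last row is the lower bound for $v(G_g-1)$ given by Subsection \ref{S1.1} and Lemmas \ref{LWach} and \ref{LKisin}. It is valid for $g\in\Gamma_K^y$ with $y>y_0$, and for types B, C, F also with $y=y_0$.
$$
\begin{array}{c|cccccc}
 &\mathrm A&\mathrm B&\mathrm C&\mathrm D&\mathrm E&\mathrm F\\ \hline
e&1&1&1&2&3&3\\
h&2&3&3&4&6&9\\
m&1&1&1&2&2&3\\
y_0&2&5/2&13/4&5&8&39/4\\
v(G_g-1)\geqslant&4&4&4&5&7&12
\end{array}
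$$
It remains to pass from $K$ to $\Q_2$. For $y>1$ we have $\Gamma^y=\Gamma_K^{2y-1}$ if $K=\Q_2(\sqrt{-1})$, and $\Gamma^y=\Gamma_K^{3y}$ if $K=K_3$.
\end{proof}

\section{Number fields unramified outside 2}\label{S2}

\subsection{Discriminants}
Let $M$ be a number field of degree $n$, with root discriminant $\rd(M)$. Let $o(y)$ be the number of orbits of $\Gamma^y$ on $\Hom(M,\bar\Q)$; for $-1<y\leqslant0$, $\Gamma^y$ is the inertia group. By the conductor-discriminant formula, the exponent of 2 in $\rd(M)$ is
\begin{equation}\label{Edelta}
\delta(M)=\int_{-1}^\infty\Big(1-\frac{o(y)}n\Big)\,dy.
\end{equation}
Let $b(M)$ be the infimum of the $y\geqslant0$ with $o(y)=n$. Then $\delta(M)<1+b(M)$.

We use Odlyzko's bound in Poitou's form \cite{Po}: if $M$ is totally imaginary, then
\begin{equation}\label{EPo}
\rd(M)>\beta(n):=22.38\exp(-6.861\,n^{-2/3}).
\end{equation}
The function $\beta$ is increasing, and
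$$
\begin{array}{c|cccccccc}
n&24&48&80&96&120&160&240&288\\ \hline
\beta(n)>&9.8&13.3&15.4&16.1&16.8&17.7&18.7&19.1
\end{array}
$$

\subsection{A tower of 2-extensions}\label{S2.2}
In this section $i=\sqrt{-1}$, and ramification at infinity is always allowed. Put
$$F_2=\Q(i),\qquad F_4=\Q(\zeta_8),\qquad F_8=F_4(\sqrt{1+i}),$$
$$F_{16}=F_8(\zeta_{16})=\Q(\zeta_{16},\sqrt[4]2),\qquad F_{32}=F_{16}(\sqrt{1-\zeta_8}).$$
The first four fields are Galois over $\Q$. The elements
$$a_1=1-\zeta_8,\qquad a_2=\sqrt{1+i}=\zeta_{16}\sqrt[4]2,\qquad a_3=\zeta_{16}$$
of $F_{16}$ are Galois invariant modulo squares. For $a_2$ and $a_3$ this is clear. The conjugates of $a_1$ differ from it by powers of $\zeta_8$ and of $1+\sqrt2$, and
$$1+\sqrt2=\big(\sqrt{1+i}+\sqrt{1-i}\,\big)^2/2.$$
So the fields $F_{16}(\sqrt{a_j})$, among them $F_{32}$, are Galois over $\Q$.

Over a 2-adic field of ramification index $e$, the square root of a uniformiser has break $2e$ and its fourth root has last break $3e$. Applying this to $1+i\in\Q_2(i)$ and $1-\zeta_8\in\Q_2(\zeta_8)$, we find
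$$b(F_n)=1,\ 2,\ 5/2,\ 3,\ 13/4\quad\text{for}\quad n=2,\ 4,\ 8,\ 16,\ 32,$$
$$b(F_{16}(\sqrt{a_j}))=13/4,\ 7/2,\ 4\quad\text{for}\quad j=1,\ 2,\ 3.$$
It follows that $F_{32}$ is totally ramified at 2, and that the $F_n$ are the fixed fields of its higher ramification groups. By \eqref{Edelta}, $\delta(F_{32})=61/16$.

\begin{Prop}\label{Pfields}
Let $L/\Q$ be a finite Galois extension unramified outside $2$. If $b(L)\leqslant13/4$ then $L\subset F_{32}$. Consequently $L\subset F_{16}$ if $b(L)<13/4$, $L\subset F_8$ if $b(L)<3$, and $L\subset F_4$ if $b(L)<5/2$.
\end{Prop}

\begin{proof}
First let $L\supset F_{16}$ be any Galois 2-extension of $\Q$ unramified outside 2. Put $\Delta=\Gal(L/\Q)$ and $Z=\Gal(L/F_{16})$. The Frattini quotient of $\Delta$ is $\Gal(F_4/\Q)$. So $L$ is totally ramified at 2, and $\Delta$ is generated by complex conjugation $c$ and an element $g$ with
$$g(\zeta_{16})=\zeta_{16}^5,\qquad g(\sqrt[4]2)=i\sqrt[4]2.$$
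The elements $g^4$, $[c,g^2]$ and $[c,gcg^{-1}]$ lie in $Z$. Modulo the normal subgroup which they generate, $c$ and $gcg^{-1}$ span a normal subgroup of order at most 4 and index at most 4. So these three elements generate $Z$ as a normal subgroup, and $Z/Z^2[Z,\Delta]$ has order at most 8.

Since $L$ may be enlarged to contain the $\sqrt{a_j}$, we conclude that every quadratic extension of $F_{16}$ which is Galois over $\Q$ and unramified outside 2 lies in $F_{16}(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$. Of these seven extensions only $F_{32}$ has $b\leqslant13/4$.

Suppose in addition that $L\supset F_{32}$ and $b(L)\leqslant13/4$. Then $Z/Z^2[Z,\Delta]=\Gal(F_{32}/F_{16})$. The ramification group $\Delta^{13/4}$ is normal in $\Delta$, lies in $Z$ and maps onto this quotient. Hence it equals $Z$. But the last non-trivial ramification group embeds in the residue field, which is $\F_2$. So $L=F_{32}$.

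Now let $L$ be as in the statement. We may assume that $L\supset F_{32}$. Since $\rd(L)<2^{17/4}<19.1$, we have $[L:\Q]<288$. So $H=\Gal(L/F_{32})$ has order at most 8. By the case of 2-extensions, the largest 2-quotient of $H$ is trivial. Therefore $H$ is cyclic of order 1, 3, 5 or 7. An abelian extension of odd degree is unramified at a prime with residue field $\F_2$. Thus $\rd(L)=2^{61/16}<14.1<\beta(96)$, and $H$ is trivial.
\end{proof}

\section{Representations unramified outside 2}\label{S3}

\subsection{The image of the group ring}
For a $\Q_2$-representation $W$ of $\Gamma_\Q$, let $\A(W)$ be the image of $\Z_2[\Gamma_\Q]$ in $\End\,W$.

\begin{Prop}\label{Prank}
Let $W$ be unramified outside $2$ and of type {\rm B, C, D, E} or {\rm F} at $2$. Then $\rk\,\A(W)$ is at most $5$, $17$, $16$, $8$ or $17$ respectively.
\end{Prop}

\begin{proof}
Under left multiplication, $\A(W)$ is a stable lattice in a subrepresentation of a sum of copies of $W$. This subrepresentation has the same type as $W$. By Propositions \ref{Pbounds} and \ref{Pfields}, $\bar\A=\A(W)/2$ is a quotient of $\F_2[\Gal(F_n/\Q)]$ with $n=8,32,16,8,32$ respectively. This settles types D and E.

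For the other types the bound is strong. Let $\gamma$ generate $\Gal(F_n/F_{n/2})$. It is central, and it lies in the image of $\Gamma^b$. Wild inertia maps onto $\Gal(F_n/\Q)$, so the ideal $(\gamma-1)\bar\A$ is spanned by $\gamma-1$. Hence $\dim\bar\A\leqslant n/2+1$.
\end{proof}

In the other direction, let $U_1,\dots,U_s$ be pairwise non-isomorphic constituents of $W$ which are not constituents of $W_0$. By Burnside's theorem and the Chinese remainder theorem,
\begin{equation}\label{Elow}
\rk\,\A(W_0\oplus W)\geqslant\rk\,\A(W_0)+\sum_j(\dim U_j)^2.
\end{equation}
Put $\Theta_r=\bigoplus_{j=0}^r\Q_2(j)$, so that $\rk\,\A(\Theta_r)=r+1$.

\begin{Cor}\label{Cone}
An irreducible $\bar\Q_2$-representation of $\Gamma_\Q$ of conductor $1$ with weights in $[0,3]$ is a power of $\chi$.
\end{Cor}

\begin{proof}
Realise it over a finite extension of $\Q_2$, and let $W$ be the underlying $\Q_2$-representation. Then $\Theta_3\oplus W$ has type B. Since $4+4>5$, the dimension is 1. A crystalline character unramified outside 2 is a power of $\chi$.
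\end{proof}

\subsection{Constituents of small dimension}\label{S3.2}
Let $U$ be a constituent of $V_i$. The character $\det U$ is Hodge--Tate, so it is the product of some $\chi^j$ and a character of finite order. By Deligne's purity theorem, $2j=i\dim U$. Two consequences will be used repeatedly:

$\bullet$ if $i$ is odd, all constituents of $V_i$ have even dimension;

$\bullet$ if all constituents of $V_2$ have dimension 1, then $h^{2,0}=0$.

\begin{Lem}\label{Lorth}
Suppose that $V_2$ has exactly one constituent $U$ of conductor $>1$, counted with multiplicity, and that $\dim U=2$. Then $\det(U(-1))$ is the character of a quadratic field $E$. Suppose moreover that $E$ has discriminant $-3$, $-4$, $5$ or $-7$, and that $U|_{\Gamma_E}$ has trivial conductor. Then $E=\Q(\sqrt{-7})$ and $U$ is attached to $f_7$.
\end{Lem}

\begin{proof}
The representation $V_2(-1)$ is orthogonal, and so is its semisimplification. The constituent $U(-1)$ is self-dual and has multiplicity one, so it is orthogonal. Being irreducible, it does not factor through $\mathrm{SO}_2$. Hence it is induced from a character $\xi$ of $\Gamma_E$, where $E$ is the quadratic field cut out by the determinant, and the conjugate of $\xi$ is $\xi^{-1}$.

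Under the additional assumptions, $\xi$ comes from an algebraic Hecke character of conductor 1. The four fields have narrow class number 1 and $\xi\ne1$, so $\xi$ has infinite order. Its weights are therefore $1$ and $-1$. Thus $E$ is imaginary, and $\xi$ sends an ideal $(a)$ to $(a/\bar a)^{\pm1}$. All units of $E$ must then be real, so $E=\Q(\sqrt{-7})$. The representation $U$ is induced from the Hecke character $(a)\mapsto a^2$, whose newform is $f_7$.
\end{proof}

\begin{Lem}\label{Lmod}
Suppose that $V_3\ne0$ and that all its constituents are isomorphic to one representation $U$, with $\dim U=2$ and $\det U=\chi^3$. Let $N$ be the conductor of $U$. Then $U$ is attached to a newform in $S_4(\Gamma_0(N))$, or $U(-1)$ is attached to a newform in $S_2(\Gamma_0(N))$. In particular $N\geqslant5$, and if $N=5$ then $U$ is attached to $f_5$.
\end{Lem}

\begin{proof}
Let $b_3=2n$. We first place $U$ in a compatible system. At a prime $q$ of good reduction, the Frobenius polynomial of $H^3$ is $\Phi_q^n$ for a quadratic polynomial $\Phi_q\in\Z[x]$.

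Fix a prime $p$. Let $W$ be the semisimplified dual of $H^3_{et}(X_{\bar\Q},\bar\Q_p)$, and let $\mathbf G$ be the Zariski closure of the image of $\Gamma_\Q$ in $\GL(W)$. By Chebotarev's theorem, the characteristic polynomial of each element of $\mathbf G$ is the $n$-th power of a quadratic polynomial. Since $W$ has two distinct Hodge--Tate weights, a maximal torus $S$ of $\mathbf G$ is not scalar, by Sen's theorem. So $S$ acts through exactly two characters $\alpha_1,\alpha_2$, each of multiplicity $n$. An element $g$ of the centraliser $Z$ of $S$ is scalar on both eigenspaces, because $gs$ has at most two eigenvalues for every $s\in S$.

If $\mathbf G^0=S$ then $Z$ has index at most 2, and $W$ is a multiple of a sum of two characters or of an induced character. Otherwise the only roots are $(\alpha_1/\alpha_2)^{\pm1}$. The derived group of $\mathbf G^0$ is then $\mathrm{SL}_2$, acting by $n$ copies of the standard representation, and $\mathbf G=\mathbf G^0Z$ lies in the corresponding $\GL_2$. In both cases $W=U_p^n$ with $\dim U_p=2$.

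The $U_p$ have Frobenius polynomials $\Phi_q$ and determinant the cube of the cyclotomic character. They are crystalline for almost all $p$, with weights $\{0,3\}$ for all $p$ or $\{1,2\}$ for all $p$. They are irreducible by purity. Serre's conjecture implies that an odd irreducible two-dimensional weakly compatible system with distinct weights comes from a newform, up to Tate twist; see \cite[\S4.8]{Se2}, \cite[\S10]{KW} and \cite{Ki2}. The level of the newform is $N$ by \cite{Ca,Sa}. Finally, $S_2(\Gamma_0(N))=0$ for $N\leqslant5$, $S_4(\Gamma_0(N))=0$ for $N\leqslant4$, and $f_5$ spans $S_4(\Gamma_0(5))$.
\end{proof}

\subsection{The semi-stable case}
By the semi-stable comparison theorem \cite{Ts}, Theorem \ref{T3} follows from the next proposition.

\begin{Prop}\label{Pst}
Let $1\leqslant i\leqslant3$, and suppose that $V_i$ is unramified outside $2$ and semi-stable at $2$. Then $V_i=0$ if $i$ is odd, and $h^{2,0}=0$ if $i=2$.
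\end{Prop}

\begin{proof}
Let $W_0$ be the symmetric cube of the Kummer extension of $\Q_2$ by $\Q_2(1)$ attached to the number 2. It is unramified outside 2 and of type C. The Lie algebra of its image contains a diagonal matrix with distinct entries and a regular nilpotent matrix. So $\A(W_0)$ is an order in the algebra of triangular $4\times4$ matrices, and has rank 10.

By Proposition \ref{Prank} and \eqref{Elow}, the distinct constituents of dimension at least 2 of any representation of type C, unramified outside 2, satisfy $\sum(\dim U_j)^2\leqslant7$. So there is at most one of them, and it has dimension 2.

For $i\leqslant2$ apply this to $V_i\oplus V_i(1)$. A constituent is not isomorphic to its Tate twist, so all constituents have dimension 1, and we conclude by Subsection \ref{S3.2}. If $i=3$ and $V_3\ne0$, all constituents are isomorphic to one two-dimensional $U$. Its determinant is crystalline, hence equals $\chi^3$, and its conductor divides 2. This contradicts Lemma \ref{Lmod}.
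\end{proof}

\subsection{Small exponents at 2}
\begin{Lem}\label{Ltypes}
Let $i\in\{2,3\}$, and suppose that the exponent $a_2$ of $V_i$ is at most $2$. Then one of the following holds for $D=D_{pst}(V_i)$.

{\rm a)} Inertia acts trivially, that is, $V_i$ is semi-stable.

{\rm b)} $a_2=2$, $i=2$ and $V_2$ has type {\rm D}. The non-trivial part of the inertia action is one copy of the character of $\Q_2(\sqrt{-1})$.

{\rm c)} $a_2=2$, and $V_i$ has type {\rm E} if $i=2$ and type {\rm F} if $i=3$. The non-trivial part of the inertia action is the sum of the two characters of order $3$.

Moreover, $a_2\ne1$ if $i=2$.
\end{Lem}

\begin{proof}
Write $D=D^I\oplus D'$, where $D^I$ is the space of inertia invariants, and let $N$ be the monodromy operator. Then
$$a_2=\mathrm{Swan}(D')+\dim D'+\rk(N|_{D^I}).$$
The set of tame characters occurring in $D'$ is stable under squaring. So if $D'\ne0$, then either $D'$ is a character with Swan conductor 1, or it is the sum of the two tame characters of order 3. In both cases $a_2=2$ and $N=0$.

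In the first case, local class field theory identifies the character with that of $\Q_2(\sqrt{-1})$ on inertia. The pairing is non-degenerate on $D'$, so $i$ is even.

In the second case $V_i$ is crystalline over $K_3$. If $i=3$, the spaces $D_1$ and $D_2$ of Subsection \ref{S1.5} are lines, dual to each other under the pairing. The operator $\varphi^2$ acts on them by conjugate scalars with product $2^6$. So $V_3$ is special.

Finally, if $i=2$ then $N$ is skew for a symmetric form and has even rank.
\end{proof}

\begin{Prop}\label{Peven}
If $h^{2,0}\ne0$ then $N_2(X)\notin\{1,2,4,6\}$. If $b_3\ne0$ then $N_3(X)\notin\{1,2,4\}$.
\end{Prop}

\begin{proof}
By Lemma \ref{Ltypes} and Proposition \ref{Pst}, only conductor 4 in cases b) and c) remains. In these cases $V_i$ has exactly one constituent $U$ of conductor $>1$; in case c), note that Frobenius interchanges the two characters of order 3. The other constituents are powers of $\chi$ by Corollary \ref{Cone}.

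In case b), let $\nu$ be the character of $\Q(\sqrt{-1})$. Then $(\Theta_2\oplus V_2)\otimes(1\oplus\nu)$ has type D. If $d=\dim U\geqslant3$, then $U\not\simeq U\otimes\nu$, because $\nu$ occurs in their inertial types with multiplicities 1 and $d-1$. This would give $6+2d^2\leqslant16$, which is false. If $d=2$, Lemma \ref{Lorth} applies with $E=\Q(\sqrt{-1})$ and gives a contradiction. So $d=1$ and $h^{2,0}=0$.

In case c), $\dim U\geqslant2$ and $\det U$ has conductor 1. If $i=2$ then $\Theta_2\oplus V_2$ has type E, so $3+(\dim U)^2\leqslant8$. Thus $\dim U=2$ and $\det(U(-1))=1$, contrary to Lemma \ref{Lorth}. If $i=3$ then $U$ is the only constituent, and its dimension is even. The representation $\Theta_3\oplus V_3$ has type F, so $4+(\dim U)^2\leqslant17$. Thus $\dim U=2$, contrary to Lemma \ref{Lmod}.
\end{proof}

\section{Odd prime conductors}\label{S4}

It remains to study $V=V_i$ of prime conductor $\ell$ in two situations:

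$\bullet$ $i=2$ and $\ell\in\{3,5,7\}$; we then put $b=2$ and $F=F_4$;

$\bullet$ $i=3$ and $\ell\in\{3,5\}$; we then put $b=5/2$ and $F=F_8$.

The representation $V$ is crystalline at 2, so it has bound $b$. Inertia at $\ell$ acts through its tame quotient. If $\sigma$ lifts a generator of that quotient, then $\sigma-1$ has rank 1 on $V$. Put $\Delta=\Gal(F/\Q)$ and $f=|\Delta|$.

\subsection{Reduction modulo 2}
\begin{Prop}\label{Pres}
If $T\subset V$ is a stable lattice, then all Jordan--H\"older factors of $T/2T$ are trivial.
\end{Prop}

\begin{proof}
Let $Y$ be such a factor. If $\sigma$ acts trivially on $Y$, then $\Gamma_\Q$ acts through a 2-group by Proposition \ref{Pfields}, and $Y$ is trivial. Suppose that $\sigma$ acts non-trivially. Then it acts as a transvection, and $Y$ is the only factor with this property. As the semisimplification of $T/2T$ is self-dual, so is $Y$.

Let $L$ be the composite of $F$ and the splitting field of $Y$. Let $H\subset\Gal(L/\Q)$ be generated by the conjugates of $\sigma$. By Proposition \ref{Pfields}, $L^H=F$; in particular $H$ acts faithfully on $Y$. By Clifford's theorem, $Y=Y_1\oplus\dots\oplus Y_k$ with conjugate simple $H$-modules $Y_j$. Each conjugate of $\sigma$ acts non-trivially on exactly one of them. So the $Y_j$ are pairwise non-isomorphic, and each is self-dual.

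The image $H_1$ of $H$ in $\GL(Y_1)$ is an irreducible group generated by transvections. By McLaughlin's theorem \cite{Mc}, such a group over $\F_2$ is the full linear, symplectic or orthogonal group, or a symmetric group in its natural representation. The linear groups in dimension at least 3 are excluded by self-duality. So $H_1$ is $\mathrm{Sp}_{2r}(\F_2)$ or $\mathrm O^\pm_{2r}(\F_2)$ with $r\geqslant3$, or $S_r$ with $r=3$ or $r\geqslant5$. In $S_r$ the transvections are the transpositions.

Let $\Omega$ be a transitive $H_1$-set on which every transvection moves a proportion at most $\kappa$ of the points. Let $M\subset L$ be the fixed field of the stabiliser in $H$ of a point. It is totally imaginary, of degree $f|\Omega|$. The set $\Hom(M,\bar\Q)$ maps onto $\Hom(F,\bar\Q)$ with fibres of size $|\Omega|$. The involution $\sigma$ preserves the fibres, and acts non-trivially on a proportion at most $1/k$ of them. Hence
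\begin{equation}\label{Erd}
\rd(M)\leqslant2^{\delta(M)}\ell^{\kappa/2k},\qquad\delta(M)<1+b.
\end{equation}
We choose $\Omega$ so that this contradicts \eqref{EPo}. Pairs of numbers below refer to $i=2$ and $i=3$ respectively.

\emph{Case 1: $H_1\ne S_3,S_5$.} For $S_r$ with $r\geqslant6$, including $\mathrm O_6^+(\F_2)=S_8$, take the ordered pairs of distinct letters; then $\kappa=(4r-6)/r(r-1)$. For $\mathrm{Sp}_{2r}(\F_2)$ take the non-zero vectors; then $\kappa=2^{2r-1}/(2^{2r}-1)$. For the other groups $\mathrm O^\pm_{2r}(\F_2)$ take the $2^{r-1}(2^r\mp1)$ non-singular vectors, of which a transvection fixes $2^{2r-2}$. Always $|\Omega|\geqslant30$ and $\kappa\leqslant3/5$. So $M$ has degree at least 120, resp. 240, while $\rd(M)<14.4$, resp. $18.4$. This is impossible.

\emph{Case 2: $H_1=S_5$.} Take the ordered pairs again. Then $\kappa=7/10$, and $M$ has degree 80, resp. 160. If $k\geqslant2$, \eqref{Erd} gives $\rd(M)<11.3$, resp. $15.1$, which is impossible.

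If $k=1$ then $\Gal(L/\Q)=S_5\times\Delta$, since $S_5$ has trivial centre and no outer automorphisms. So $\Hom(M,\bar\Q)=\Omega\times\Delta$. The image of wild inertia at 2 in $S_5$ lies in a dihedral group of order 8, and so has at least 4 orbits on $\Omega$. A quadratic extension of a tame extension of $\Q_2$ of ramification index $e$ has break at most $2e$. So for $y>2$ the group $\Gamma^y$ lies in the Frattini subgroup of wild inertia. Its image in $S_5$ has order at most 2, and at least 10 orbits on $\Omega$. Using the orders of the groups $\Delta^y$ from Subsection \ref{S2.2}, we get from \eqref{Edelta}
$$\delta(M)<3-\tfrac15\big(\tfrac14+\tfrac12\big)=2.85,\quad\text{resp.}\quad
\delta(M)<\tfrac72-\tfrac15\big(\tfrac18+\tfrac14\big)-\tfrac18=3.3.$$
Hence $\rd(M)<14.3$, resp. $17.4$, which is impossible.

\emph{Case 3: $H_1=S_3$.} If $k=1$ then $Y$ defines a cubic field of discriminant $\pm2^a\ell$ with $a\leqslant3$. But the only discriminants of cubic fields of absolute value at most 56 are $-23$, $-31$, $-44$ and $49$.

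If $k\geqslant2$ take $\Omega=S_3$ and $\kappa=1$. Then $M$ is an $S_3$-extension of $F$, of degree 24, resp. 48, over $\Q$. Its inertia groups above 2 have order at most 3, and their wild parts have order at most 2. So the orbits of $\Gamma^y$ have size at most $3f$ for $y\leqslant0$, and at most $2|\Delta^y|$ for $y>0$. By \eqref{Edelta},
$$\delta(M)\leqslant3-\tfrac1{12}-\tfrac38,\quad\text{resp.}\quad
\delta(M)\leqslant\tfrac72-\tfrac1{24}-\tfrac5{16}.$$
Hence $\rd(M)<9.5$, resp. $13.25$. This is again impossible, and the proposition is proved.
\end{proof}

\subsection{A lattice with unramified reduction}
\begin{Prop}\label{Pdim}
A constituent $U$ of $V$ on which $\sigma$ acts non-trivially has dimension at most $2$.
\end{Prop}

\begin{proof}
Realise $U$ over a finite extension of $\Q_2$ with valuation ring $O$ and maximal ideal $\m$. Write $(\sigma-1)x=\lambda(x)w$, where $w\in U$ and $\lambda$ is a linear form. The module $\Lambda=O[\Gamma_\Q]w$ is a stable lattice in $U$.

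By Proposition \ref{Pres}, all traces on $U$ are congruent to $\dim U$ modulo $\m$. So for $g\in\Gamma_\Q$,
$$\lambda(gw)=\tr((\sigma-1)g)\in\m.$$
Therefore $\sigma$ acts trivially on $\bar\Lambda=\Lambda/\m\Lambda$. This module is a quotient of $\Lambda/2\Lambda$. By Propositions \ref{Pbounds} and \ref{Pfields}, $\Gamma_\Q$ acts on it through $\Delta$.

A Frobenius element at $\ell$ normalises inertia, so it preserves the line through $w$. As $\Delta$ is a 2-group, it fixes the generator $\bar w$ of $\bar\Lambda$. Its image in $\Gal(F_4/\Q)$ is non-trivial, because $\ell\not\equiv1\bmod8$. If $i=2$, the orbit of $\bar w$ thus has at most two elements, and $\dim U\leqslant2$.

If $i=3$, let $\gamma$ be the central element of $\Delta$ generating $\Gal(F_8/F_4)$. The same argument shows that $\bar\Lambda/(\gamma-1)\bar\Lambda$ has dimension at most 2. Since the bound $5/2$ is strong, $(\gamma-1)\bar\Lambda$ is spanned by $(\gamma-1)\bar w$. So $\dim U\leqslant3$, and $\dim U$ is even.
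\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
By Proposition \ref{Peven} we may assume that $V$ is as in this section. Since $\sigma-1$ has rank 1, at most one constituent $U$ of $V$ is ramified at $\ell$. The others are powers of $\chi$ by Corollary \ref{Cone}.

Let $i=2$ and $h^{2,0}\ne0$. By Subsection \ref{S3.2} and Proposition \ref{Pdim}, $U$ exists and has dimension 2, and the other constituents equal $\chi$. An orthogonal transformation $\sigma$ with $\rk(\sigma-1)=1$ is a reflection. So $\det(U(-1))$ is the character of the quadratic field $E$ of discriminant $\pm\ell$, and $U|_{\Gamma_E}$ has trivial conductor. By Lemma \ref{Lorth}, $\ell=7$ and $U$ is attached to $f_7$. In particular $h^{2,0}=1$. This proves Theorem \ref{T1}.

Let $i=3$ and $b_3\ne0$. There are no constituents of dimension 1, so $U$ is the only constituent, and $b_3=2$ by Proposition \ref{Pdim}. The alternating pairing gives $\det U=\chi^3$. By Lemma \ref{Lmod}, $\ell=5$ and $U$ is attached to $f_5$. This proves Theorem \ref{T2}. \qed

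\end{document}
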